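\documentclass{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Spectral gap and expansive directions for automorphisms of subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that when a group acts with spectral gap, a coding of the action by cellular automata is invariant under every compact connected group of symmetries. It follows that for $d\geq3$ the action of $\SL_d(\mathbb{Z})$ on the torus has no non-trivial coding in which the doubling map becomes the shift. We also construct an automorphism of a reducible shift of finite type with infinitely many expansive components, answering a question from Boyle's list of open problems.
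\end{abstract}
\maketitle

\section{Introduction}

Let $(X,\sigma)$ be a subshift and $\Gamma$ a group acting on $X$ by automorphisms, that is, by invertible block codes. Together they give an action of $\Gamma\times\mathbb{Z}$ in which the $\mathbb{Z}$-direction is expansive. For $\Gamma=\mathbb{Z}$, generated by $\varphi$, such actions are studied through the notions of Boyle and Lind \cite{BL}. A line $\ell$ in the plane is \emph{expansive} if, for some $w$, the symbols $(\varphi^tx)_i$ with $(i,t)$ within distance $w$ of $\ell$ determine $x$. The connected components of the set of expansive directions are the \emph{expansive components}. Hochman \cite{H} proved that every direction occurs as the only non-expansive one. Among his examples are automorphisms of infinite order whose powers have sublinear range.

Such slow automorphisms must appear when $\Gamma$ has distorted elements, and this has led to the problem of deciding which groups with distortion can act. Cyr, Franks, Kra and Petite \cite{CFKP} showed that on a subshift of zero entropy every action of $\SL_d(\mathbb{Z})$, $d\geq3$, factors through a finite group. They left the case of positive entropy open. Callard and Salo \cite{CS} later found distorted elements in the automorphism group of the full shift.

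For $\SL_d(\mathbb{Z})$ there is a natural candidate. Let $\mathbb{S}$ be the solenoid dual to $\mathbb{Z}[1/2]$, that is, the invertible extension of the doubling map of the circle. On $\mathbb{S}^d$ the doubling map is expansive and commutes with the linear action of $\SL_d(\mathbb{Z})$; see \cite{KS,CS}. It would be enough to find a partition that turns doubling into the shift and the matrices into block codes. Binary digits fail, because carries travel arbitrarily far, but there are reasons to hope for a better choice. In base $6$, multiplication by $2$ and by $3$ are both block codes \cite{BHM}. In characteristic $p$ there are no carries, and $\SL_d(\mathbb{F}_p[t])$ acts on a full shift.

We prove that no choice works, even among measurable partitions, and that the reason is a general one. Suppose that a group $H$ and an invertible map $S$ commute and preserve a probability measure $\nu$ on a space $\Omega$. A \emph{coding} of this system is a measurable map $\pi:\Omega\to X$, where $X$ is a subshift on which $H$ acts by automorphisms, such that $\pi\circ S=\sigma\circ\pi$ and $\pi\circ h=h\circ\pi$ almost everywhere for all $h\in H$. The action has \emph{spectral gap} if there are no almost invariant vectors among the $L^2$ functions of mean zero. Every ergodic action of a group with property (T) has spectral gap.

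\begin{thmA}
Let $H$ be finitely generated and act on $(\Omega,\nu)$ with spectral gap, and let $\pi$ be a coding of $(\Omega,H,S)$. Let $K$ be a group acting continuously on $(\Omega,\nu)$ by measure preserving maps that commute with $H$. Suppose that either
\begin{enumerate}
\item $K$ is compact and connected and is normalized by $S$, or
\item $K=\mathbb{R}$ and $K$ commutes with $S$.
\end{enumerate}
Then $\pi\circ k=\pi$ almost everywhere, for every $k\in K$.
\end{thmA}

There is no hypothesis on the entropy or the structure of $X$, and no regularity is required of $\pi$.

\begin{cor}\label{cor:torus}
Let $d\geq3$ and let $S$ be the doubling map of $\mathbb{S}^d$. Let $\mathcal{P}$ be a finite measurable partition of $\mathbb{S}^d$. Suppose that for every $\gamma\in\SL_d(\mathbb{Z})$ there is an $r$ such that $\bigvee_{|i|\leq r}S^{-i}\mathcal{P}$ refines $\gamma^{-1}\mathcal{P}$, modulo Haar-null sets. Then one atom of $\mathcal{P}$ has full measure.
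\end{cor}

In particular, the action does not lift to automorphisms of any symbolic cover of $(\mathbb{S}^d,S)$ that is one-to-one over almost every point, such as the cover given by a Markov partition.

This falls short of settling the question of \cite{CFKP}. An action on a subshift need not come from a coding of the solenoid, and we do not exclude covers with large fibers. We regard the corollary as evidence for a positive answer to the following.

\begin{problem}
Does every action of $\SL_d(\mathbb{Z})$, $d\geq3$, by automorphisms of a subshift factor through a finite group?
\end{problem}

Our second result concerns $\Gamma=\mathbb{Z}$, where slow automorphisms are available. Zinoviadis \cite{Z}, building on \cite{H}, characterized the sets of non-expansive directions of $\mathbb{Z}^2$ shifts of finite type. This answers the first part of Problem 11.1 in Boyle's list \cite{B}. The rest of that problem assumes that some element of the action is itself a shift of finite type, which is not the case for the examples of \cite{Z}. One of the questions there is whether such an action can have infinitely many expansive components.

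\begin{thmB}
There is a shift of finite type $(X,\sigma)$ with an automorphism $\varphi$ such that the non-expansive directions of $\langle\sigma,\varphi\rangle$ form an infinite set whose only accumulation point is the vertical direction. In particular, there are infinitely many expansive components.
\end{thmB}

The shift in our example is reducible, and the proof depends on this.

\begin{problem}
Can an automorphism of an irreducible shift of finite type have infinitely many expansive components?
\end{problem}

The idea behind Theorem A is as follows. As $k$ moves through $K$, the symbol $\pi(k\omega)_0$ has to change somewhere. Thus for a given $\omega$ there are two very close elements of $K$ that produce different symbols. Block codes have finite range, so a trace of this difference must be visible all along the $H$-orbit of $\omega$. We compare both maps with a coarse approximation that cannot distinguish them. A random walk on $H$ forgets its starting point exponentially fast, and hence after a long time the approximation is correct. It also forgets the small amount of information in the approximation much sooner, and so the approximation obeys the block codes during almost the whole walk. Running the walk backwards, we find that the approximation was already correct at an early time, when the difference should still have been visible.

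For $x\in A^{\mathbb{Z}}$ we write $x_i$ for the $i$-th symbol and $(\sigma x)_i=x_{i+1}$. An automorphism has range $r$ if it is given by a block code on the window $[-r,r]$. A measure preserving action of a topological group $K$ is continuous if $k\mapsto1_B\circ k$ is continuous in $L^1$ for every measurable $B$. Maps that agree almost everywhere are identified.

Section \ref{sec:gap} contains three consequences of spectral gap. In section \ref{sec:families} we prove a general result on connected families of equivariant maps, and in section \ref{sec:torus} we deduce Theorem A and Corollary \ref{cor:torus}. Section \ref{sec:components}, which is independent of the others, proves Theorem B.

\section{Equivariant maps and spectral gap}\label{sec:gap}

In this section and the next, $H$ acts by automorphisms on a subshift $X\subseteq A^{\mathbb{Z}}$, and with spectral gap on $(\Omega,\nu)$. The map $S$ plays no role. Fix a finite symmetric generating set $E$ of $H$ containing the identity, and $r\geq1$ such that every $s\in E$ has range $r$. Let $F_s:A^{2r+1}\to A$ be the block code of $s$, extended arbitrarily to words that do not occur in $X$.

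Spectral gap means that, for some $0<\rho<1$, the operator $u\mapsto|E|^{-1}\sum_{s\in E}u\circ s$ has norm at most $\rho$ on the $L^2$ functions of mean zero. Choose $\omega\in\Omega$ according to $\nu$, choose $s_1,s_2,\ldots\in E$ uniformly and independently of each other and of $\omega$, and set
\[
\omega_t=s_t\cdots s_1\omega .
\]
Then for all measurable $B,C\subseteq\Omega$,
\begin{equation}\label{eq:mix}
\bigl|\mathbb{P}(\omega\in C,\ \omega_t\in B)-\nu(B)\nu(C)\bigr|\leq\rho^t\sqrt{\nu(B)\nu(C)} .
\end{equation}

The first lemma says that the walk avoids a small set even when the set depends on the starting point, provided that there are not too many sets to choose from.

\begin{lem}\label{lem:forget}
Suppose that $B(\omega)\subseteq\Omega$ depends measurably on $\omega$, takes at most $J$ values, and always has measure at most $\eta$. Then
\[
\mathbb{P}(\omega_t\in B(\omega))\leq\eta+\rho^t\sqrt{J}.
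\]
\end{lem}

\begin{proof}
Let $B_j$ be the values and $C_j=\{\omega:B(\omega)=B_j\}$. By \eqref{eq:mix} the probability is at most $\sum_j\eta\,\nu(C_j)+\rho^t\sum_j\sqrt{\nu(C_j)}$. Apply the Cauchy--Schwarz inequality to the last sum.
\end{proof}

Call a measurable map $f:\Omega\to X$ \emph{equivariant} if $f\circ h=h\circ f$ for all $h\in H$. For $i\in\mathbb{Z}$ define the pseudometric
\[
d_i(f,g)=\nu\{\omega: f(\omega)_i\neq g(\omega)_i\},
\]
and give the set of equivariant maps the topology generated by all the $d_i$. The next lemma is a form of the concentration of measure on expanders \cite{AM}.

\begin{lem}\label{lem:conc}
Let $f,g$ be equivariant, $i\in\mathbb{Z}$ and $t\geq1$. If $d_j(f,g)\leq1/(4rt+2)$ for all $j$ with $|j-i|\leq rt$, then $d_i(f,g)\leq2\rho^{2t}$.
\end{lem}

\begin{proof}
Let $B$ be the set where $f$ and $g$ agree on $[i-rt,i+rt]$, so that $\nu(B)\geq1/2$. Let $C$ be the set where they differ at $i$. The automorphism $(s_t\cdots s_1)^{-1}$ has range $rt$. Hence, almost surely, $\omega_t\in B$ implies $\omega\notin C$. By \eqref{eq:mix} we get $\nu(B)\nu(C)\leq\rho^{2t}$.
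\end{proof}

\begin{defn}
For a set $\mathcal{K}$ of equivariant maps, let $N(\varepsilon)$ be the least $N$ such that, for every $i\in\mathbb{Z}$, the set $\mathcal{K}$ can be partitioned into at most $N$ sets of $d_i$-diameter at most $\varepsilon$. We say that $\mathcal{K}$ is \emph{uniformly totally bounded} if $N(\varepsilon)<\infty$ for all $\varepsilon>0$.
\end{defn}

The definition imposes no rate on $N(\varepsilon)$. Spectral gap supplies one.

\begin{lem}\label{lem:cover}
If $\mathcal{K}$ is uniformly totally bounded then $\log N(\varepsilon)=O(\log^2(1/\varepsilon))$ as $\varepsilon\to0$.
\end{lem}

\begin{proof}
Given $i$ and $t$, take the partitions for $\varepsilon=1/(4rt+2)$ at the positions $j$ with $|j-i|\leq rt$, and form their common refinement. By Lemma \ref{lem:conc} its atoms have $d_i$-diameter at most $2\rho^{2t}$. Therefore
\[
N(2\rho^{2t})\leq N\bigl(1/(4rt+2)\bigr)^{2rt+1}.
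\]
Write $u(t)=\log N(2\rho^{2t})$, and let $t^*$ be the least positive integer with $2\rho^{2t^*}\leq1/(4rt+2)$. Then $t^*=O(\log t)$ and
\[
u(t)\leq(2rt+1)\,u(t^*).
\]
Choose $t_0$ such that $t^*<t$ and $(2rt+1)(t^*)^2\leq t^2$ for all $t>t_0$, and let $c=\max_{t\leq t_0}u(t)$. By induction $u(t)\leq ct^2$ for all $t\geq1$. The lemma follows, since $N$ is monotone.
\end{proof}

\section{Connected families of equivariant maps}\label{sec:families}

\begin{thm}\label{thm:family}
A connected, uniformly totally bounded set of equivariant maps contains at most one map.
\end{thm}

\begin{proof}
Let $\mathcal{K}$ be such a set and suppose that $f,g\in\mathcal{K}$ are distinct. Composing all the maps with a power of $\sigma$, we may assume that $d_0(f,g)>0$. Let $n$ be a large integer and put
\[
\varepsilon=n^{-5},\qquad N=N(\varepsilon).
\]
By Lemma \ref{lem:cover} we have $\log N=O(\log^2n)$. Implied constants do not depend on $n$.

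\medskip
\emph{A chain from $f$ to $g$.} Say that $a,b\in\mathcal{K}$ are neighbors if $d_i(a,b)\leq\varepsilon$ for all $|i|\leq rn$. The classes of the equivalence relation generated by this relation are open in $\mathcal{K}$. Since $\mathcal{K}$ is connected, there is a chain
\[
f=f_0,f_1,\ldots,f_L=g
\]
in which consecutive terms are neighbors. Take a shortest one. We can partition $\mathcal{K}$ into at most $N^{2rn+1}$ sets of mutual neighbors, and a shortest chain has at most two terms in each of them. Hence
\begin{equation}\label{eq:length}
\log(L+1)=O(n\log^2n).
\end{equation}

\medskip
\emph{Coarse approximations.} For each $i\in\mathbb{Z}$, partition $\mathcal{K}$ into at most $N$ sets of $d_i$-diameter at most $\varepsilon$, and choose a representative of each set. For $a\in\mathcal{K}$, let $p_i(a)$ be the representative of the set containing $a$. Define $\widetilde a:\Omega\to A^{\mathbb{Z}}$ by
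\[
\widetilde a(\omega)_i=\bigl(p_i(a)(\omega)\bigr)_i .
\]
The map $\widetilde a$ need not be equivariant or take values in $X$. Its $i$-th coordinate depends on $a$ only through $p_i(a)$, and the set
\[
D_i(a)=\{\omega:\widetilde a(\omega)_i\neq a(\omega)_i\}
\]
has measure at most $\varepsilon$. Let $B_i(a)$ be the set where $\widetilde a$ violates one of the block codes at position $i$:
\[
B_i(a)=\bigl\{\omega:\ \widetilde a(s\omega)_i\neq F_s\bigl(\widetilde a(\omega)|_{[i-r,i+r]}\bigr)\text{ for some }s\in E\bigr\}.
\]
Since $a$ itself obeys the block codes, up to a null set we have
\[
B_i(a)\subseteq\bigcup_{s\in E}s^{-1}D_i(a)\ \cup\bigcup_{|j-i|\leq r}D_j(a),
\]
and so $\nu(B_i(a))=O(\varepsilon)$. The important point is that $B_i(a)$, unlike $D_i(a)$, depends only on the representatives $p_j(a)$ with $|j-i|\leq r$. For fixed $i$ it therefore takes at most $N^{2r+1}$ values as $a$ varies.

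\medskip
\emph{Three likely events.} For $\omega\in\Omega$, let $m$ be the least index with $f_m(\omega)_0\neq f_{m+1}(\omega)_0$, and let $m=0$ if there is no such index. Set $a=f_m$ and $b=f_{m+1}$. These maps depend measurably on the starting point $\omega$ of the walk, and
\begin{equation}\label{eq:differ}
f(\omega)_0\neq g(\omega)_0\quad\Longrightarrow\quad a(\omega)_0\neq b(\omega)_0 .
\end{equation}
Consider the following events.
\begin{enumerate}
\item[(i)] $\omega_{n^2}\notin D_i(a)\cup D_i(b)$ for all $|i|\leq rn^2$.
\item[(ii)] $\omega_t\notin B_i(a)\cup B_i(b)$ for all $n<t\leq n^2$ and all $|i|\leq rn^2$.
\item[(iii)] $\widetilde a(\omega_n)_i=\widetilde b(\omega_n)_i$ for all $|i|\leq rn$.
\end{enumerate}
We estimate the probability that each fails, using Lemma \ref{lem:forget} and a union bound.

In (i), each of $a,b$ takes at most $L+1$ values. The probability of failure is at most
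\[
O(n^2)\bigl(\varepsilon+\rho^{n^2}\sqrt{L+1}\bigr),
\]
which tends to $0$ by \eqref{eq:length}.

In (ii) there are $O(n^4)$ pairs $(t,i)$, and the probability of failure is at most
\[
O(n^4)\bigl(\varepsilon+\rho^{n}N^{r+1}\bigr).
\]
This tends to $0$ because $\varepsilon=n^{-5}$ and $\log N=O(\log^2n)$.

In (iii), the set where $\widetilde a$ and $\widetilde b$ differ at $i$ has measure at most $3\varepsilon$, since $a$ and $b$ are neighbors. It depends only on $p_i(a)$ and $p_i(b)$. So the probability of failure is at most $O(n)(3\varepsilon+\rho^nN)$, which also tends to $0$.

\medskip
\emph{Running the walk backwards.} Suppose that (i), (ii) and (iii) hold, and discard the null set on which some $f_j$ fails to be equivariant along the orbit. We claim that
\begin{equation}\label{eq:back}
a(\omega_t)=\widetilde a(\omega_t)\quad\text{on }[-rt,rt],\qquad\text{for all }n\leq t\leq n^2 .
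\end{equation}
For $t=n^2$ this follows from (i). Assume it for some $t>n$, and let $s=s_t^{-1}$, so that $s\in E$ and $\omega_{t-1}=s\omega_t$. For $|i|\leq r(t-1)$ we have
\[
a(\omega_{t-1})_i=F_s\bigl(a(\omega_t)|_{[i-r,i+r]}\bigr)=F_s\bigl(\widetilde a(\omega_t)|_{[i-r,i+r]}\bigr)=\widetilde a(\omega_{t-1})_i ,
\]
by equivariance, the induction hypothesis and (ii), in that order. This proves \eqref{eq:back}, and the same argument applies to $b$.

Taking $t=n$ and using (iii), we see that $a(\omega_n)$ and $b(\omega_n)$ agree on $[-rn,rn]$. Applying $(s_n\cdots s_1)^{-1}$, which has range $rn$, gives $a(\omega)_0=b(\omega)_0$. By \eqref{eq:differ} it follows that $f(\omega)_0=g(\omega)_0$.

Thus $d_0(f,g)$ is at most the probability that one of the three events fails. Letting $n\to\infty$ gives $d_0(f,g)=0$, a contradiction.
\end{proof}

\section{Codings of algebraic actions}\label{sec:torus}

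\begin{proof}[Proof of Theorem A]
Each map $\pi\circ k$ is equivariant, because $k$ commutes with $H$, and it depends continuously on $k$. Since $\pi(\omega)_i=\pi(S^i\omega)_0$ and $S$ preserves $\nu$,
\begin{equation}\label{eq:conj}
d_i(\pi\circ k,\ \pi\circ k')=d_0\bigl(\pi\circ S^ikS^{-i},\ \pi\circ S^ik'S^{-i}\bigr).
\end{equation}
In the first case let $\mathcal{K}=\{\pi\circ k:k\in K\}$. In the second, let $k$ range over a compact interval containing $0$. In both cases $\mathcal{K}$ is connected, contains $\pi$, and is totally bounded for $d_0$. By \eqref{eq:conj} it has the same covering numbers for every $d_i$ as for $d_0$. So it is uniformly totally bounded, and Theorem \ref{thm:family} gives $\mathcal{K}=\{\pi\}$.
\end{proof}

To apply this to $\mathbb{S}^d$ we pass to a subgroup of $\SL_d(\mathbb{Z})$ that has continuous symmetries and still has spectral gap.

\begin{lem}\label{lem:stab}
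For $d\geq3$, the stabilizer $H$ of $e_1$ in $\SL_d(\mathbb{Z})$ acts on $\mathbb{S}^d$ with spectral gap.
\end{lem}

\begin{proof}
We have $H\cong\SL_{d-1}(\mathbb{Z})\ltimes\mathbb{Z}^{d-1}$. By the Fourier transform, the representation on functions of mean zero is the permutation representation on $\mathbb{Z}[1/2]^d\setminus\{0\}$. Write a character as $(\lambda_1,\lambda')$. Then $\lambda_1$ is invariant, $\SL_{d-1}(\mathbb{Z})$ acts linearly on $\lambda'$, and $v\in\mathbb{Z}^{d-1}$ adds $\lambda_1v$ to $\lambda'$. All orbits are infinite, so there are no non-zero invariant vectors. For $d\geq4$ the group $H$ has property (T) and we are done. (See \cite{BHV} for this and for the facts used next.)

Let $d=3$. On the characters with $\lambda_1\neq0$ the subgroup $\mathbb{Z}^2$ acts freely, and so has no non-zero invariant vector. Relative property (T) of the pair $(\SL_2(\mathbb{Z})\ltimes\mathbb{Z}^2,\mathbb{Z}^2)$ then excludes almost invariant vectors. On the characters with $\lambda_1=0$ the group $\SL_2(\mathbb{Z})$ acts with cyclic stabilizers. This part is thus weakly contained in the regular representation of a non-amenable group, and has no almost invariant vectors either.
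\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:torus}]
Let $\pi(z)_i$ be the atom of $\mathcal{P}$ containing $S^iz$. Let $X$ be the support of the image of Haar measure under $\pi$. By hypothesis, for each $\gamma$ there is a sliding block code $\widehat\gamma$ with $\pi\circ\gamma=\widehat\gamma\circ\pi$. It preserves the image measure, and so maps $X$ to itself. The identities $\widehat{\gamma\gamma'}=\widehat\gamma\,\widehat{\gamma'}$ hold almost everywhere, hence on $X$ by continuity. Therefore $\SL_d(\mathbb{Z})$ acts on $X$ by automorphisms, and $\pi$ is a coding.

The translations in the first coordinate form a compact connected group that is normalized by $S$ and commutes with the stabilizer of $e_1$. By Lemma \ref{lem:stab} and Theorem A, $\pi$ is invariant under them. The same holds for every other coordinate. So $\pi$ is invariant under all translations of $\mathbb{S}^d$, and is almost everywhere constant.
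\end{proof}

The second case of Theorem A applies to homogeneous spaces. Let $\Lambda$ be a lattice in $\SL_m(\mathbb{R})$, $m\geq4$, and let $H=\SL_3(\mathbb{Z})$ be embedded in the upper left corner. Let $S$ be the time-one map of a non-trivial one-parameter diagonal subgroup commuting with $H$. By Moore's theorem both $H$ and this flow are ergodic on $\SL_m(\mathbb{R})/\Lambda$, and $H$ has property (T). Hence every coding of this system is constant.

Neither of the main hypotheses of Theorem A can be removed. If $H=\mathbb{Z}$ acts by an irrational rotation and $S$ is the same rotation, the Sturmian coding is not invariant under the circle; here there is no spectral gap. If $H$ is the stabilizer of $e_1$ in $\SL_4(\mathbb{F}_p[t])$, acting on $(\mathbb{F}_p^4)^{\mathbb{Z}}$ with $t$ as the shift, the identity map is a coding that is not invariant under translations in the first coordinate. Here there is spectral gap, but the group of translations is totally disconnected.

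\section{Infinitely many expansive components}\label{sec:components}

We turn to Theorem B. The construction places a slow Turing machine on a finite piece of tape, in such a way that the piece creeps along as the head goes back and forth. Reversing time at the ends of the tape is a familiar device; compare \cite{KO,GS}.

A reversible Turing machine is given by a finite set $Q$ of states, a finite tape alphabet $\Delta$, a permutation $\alpha$ of $Q\times\Delta$ and a function $m:Q\to\{-1,1\}$. In state $q$, reading $a$, the head computes $(q',a')=\alpha(q,a)$, writes $a'$, enters state $q'$ and moves by $m(q')$. We fix a machine with the following two properties.
\begin{enumerate}
\item[(M1)] In every run the head visits infinitely many cells.
\item[(M2)] In $t$ steps the head moves a distance $o(t)$, uniformly over all runs.
\end{enumerate}
The SMART machine of Cassaigne, Ollinger and Torres-Avil\'es \cite{COT} is reversible and has no periodic configuration, which gives (M1). Every machine without periodic configurations satisfies (M2), by \cite{J}; see also \cite{GS}.

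\medskip
The \textbf{alphabet} of $X$ consists of two blanks $\triangleleft$ and $\triangleright$, two copies $\Delta_L$ and $\Delta_R$ of $\Delta$, whose elements we call letters, and symbols $q^+,q^-$ for $q\in Q$ together with a symbol $*$. A \emph{head} is one of the words
\[
h(q,+1)=q^+*,\qquad h(q,-1)=q^- .
\]
The sign tells whether time runs forwards or backwards. Note that the two kinds of head have different lengths. Let $X$ be the shift of finite type whose allowed words of length two are those occurring in the sequences
\[
\cdots\triangleleft\triangleleft\ u\ h\ u'\ \triangleright\triangleright\cdots,
\]
where $u$ is a finite word over $\Delta_L$, $h$ is a head, and $u'$ is a finite word over $\Delta_R$. We call these sequences the \emph{finite} points of $X$. Any other point either has no head, or has one head and infinitely many letters on at least one side of it.

The \textbf{automorphism} $\varphi$ fixes the points without a head. A head $h(q,e)$ \emph{faces} the adjacent symbol in direction $e\,m(q)$, and $\varphi$ acts as follows.
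\begin{enumerate}
\item[(a)] If the head faces a letter $a$, let $(q',a')=\alpha^e(q,a)$. Replace the head and the letter by $h(q',e)$ and $a'$, using the same cells, with the head on the side $e\,m(q')$ of the letter. The letter is taken from $\Delta_L$ if it is now to the left of the head, and from $\Delta_R$ otherwise.
\item[(b)] If the head faces a blank, replace it by $h(q,-e)$. The end of the head that is away from this blank stays in place, and one blank is added or removed at the other end. We call this a \emph{reflection}.
\end{enumerate}
After (a) the symbol behind the head is a letter, and after (b) it is a blank. In either case there is exactly one way to undo the step. So $\varphi$ is an automorphism of $X$.

For $e=+1$, rule (a) is one step of the machine. For $e=-1$ it is one step of the inverse machine. More precisely, let the \emph{shape} of a finite point be its class modulo the shift, and let $\iota$ be the map on shapes that changes the sign of the head. If rule (a) takes the shape $c$ to $c'$, then it takes $\iota c'$ to $\iota c$. A reflection takes $c$ to $\iota c$.

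\begin{lem}\label{lem:finite}
For every finite point $x$ there are $p\geq1$ and $v\in\{0\}\cup\{\pm1/n:n\geq1\}$ such that $\varphi^px$ is $x$ moved a distance $vp$ to the right. The set $V$ of these speeds $v$ is infinite.
\end{lem}

\begin{proof}
The number of letters is constant along the orbit, so the sequence of shapes is periodic. The position of the first non-blank symbol changes only at reflections at the left end. It then increases by $1$ if the sign changes from $+1$ to $-1$, and decreases by $1$ otherwise. If there are no reflections, then $v=0$.

Otherwise, let $c$ be the shape just after a reflection. Suppose that rule (a) is applied $\tau\geq0$ times, leading to a shape $c'$ whose head faces a blank. The next step gives $\iota c'$, the following $\tau$ steps lead to $\iota c$, and one more reflection gives $c$. So the shape has period $p=2\tau+2$. During a period there are two reflections, which change the sign in opposite ways. If they take place at the same end, then $v=0$. If they take place at different ends, then $v=\pm1/(2\tau+2)$.

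It remains to see that the last case occurs with arbitrarily large $\tau$. By (M1) there is a run of the machine that goes arbitrarily far, say to the right. Choose a block of $k$ cells to the right of the starting cell. Consider the first visit to the cell just to the right of the block, and the last visit before that to the cell just to its left. Between these visits the machine reads only cells of the block, and it reads all of them. Take the contents of the block at the start of this stretch as the letters of a finite point, and put a head of sign $+1$ in the corresponding state at their left end. This point has reflections at both ends, and $\tau\geq k$.
\end{proof}

\begin{lem}\label{lem:infinite}
If $x\in X$ has a head and is not finite, then the distance from the origin to the head of $\varphi^tx$ is $o(|t|)$ as $t\to\pm\infty$.
\end{lem}

\begin{proof}
Suppose that there are infinitely many letters to the right of the head; the other case is symmetric. Number all the letters consecutively. Those to the right of the head occupy consecutive cells, and the distant ones have not moved. So the position of the head differs by a bounded amount from the number of the letter to its right. Between reflections the head follows a run of the machine, forwards or backwards, and all reflections take place next to the first letter. The claim now follows from (M2).
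\end{proof}

Write $\ell_v=\{(vt,t):t\in\mathbb{R}\}$. The horizontal line is expansive. By Lemma \ref{lem:finite} the set $V$ is infinite and accumulates only at $0$. Theorem B is therefore a consequence of the following.

\begin{prop}
The line $\ell_v$ is non-expansive if and only if $v\in V\cup\{0\}$.
\end{prop}

\begin{proof}
Let $x$ be a finite point of speed $v$. The non-blank part of $\varphi^tx$ stays within a bounded distance of $vt$. Given a strip around $\ell_v$, for large $j$ the distinct points $\sigma^jx$ and $\sigma^{j+1}x$ both show only the symbol $\triangleright$ in it. So $\ell_v$ is non-expansive. The set of non-expansive directions is closed \cite{BL}, so $\ell_0$ is non-expansive too.

Now let $v\notin V\cup\{0\}$ and suppose that $\ell_v$ is non-expansive. Take pairs of distinct points that agree on wider and wider strips around $\ell_v$. For each pair, choose a site of disagreement whose distance to $\ell_v$ is within $1$ of the infimum, and translate it to the origin. In the limit we get points $x\neq y$ that agree on a half-plane whose boundary is parallel to $\ell_v$. The two sides are treated in the same way, so assume that for some constant $c$,
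\begin{equation}\label{eq:half}
\varphi^tx=\varphi^ty\quad\text{on }(-\infty,\,vt-c),\qquad\text{for all }t\in\mathbb{Z}.
\end{equation}

Suppose first that one of the points, say $x$, is finite. Its speed is not $v$. So for some $t$, positive or negative, the half-line in \eqref{eq:half} contains a symbol $\triangleright$ of $\varphi^tx$. This symbol can only be followed by $\triangleright$. Hence $\varphi^tx=\varphi^ty$, a contradiction.

Suppose now that neither point is finite. Let $t\to\pm\infty$, with the sign chosen so that $vt\to+\infty$. By Lemma \ref{lem:infinite}, at all times between $0$ and $t$ the heads of both points, if there are any, lie at distance $o(|t|)$ from the origin. They are thus deep inside the half-line $I_t=(-\infty,vt-c)$. The maps $\varphi^{\pm1}$ only rewrite the head and the cells next to it, in a way that depends only on these cells. Going step by step from time $t$ to time $0$, we conclude from \eqref{eq:half} that $x=y$ on $I_t$. These half-lines exhaust $\mathbb{Z}$, so $x=y$, which is again a contradiction.
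\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}
N.~Alon and V.~D. Milman.
\newblock $\lambda_1$, isoperimetric inequalities for graphs, and superconcentrators.
\newblock {\em J. Combin. Theory Ser. B}, 38:73--88, 1985.

\bibitem{BHV}
B.~Bekka, P.~de~la Harpe, and A.~Valette.
\newblock {\em Kazhdan's property (T)}.
\newblock Cambridge University Press, 2008.

\bibitem{BHM}
F.~Blanchard, B.~Host, and A.~Maass.
\newblock Repr\'esentation par automate de fonctions continues de tore.
\newblock {\em J. Th\'eor. Nombres Bordeaux}, 8:205--214, 1996.

\bibitem{B}
M.~Boyle.
\newblock Open problems in symbolic dynamics.
\newblock In {\em Geometric and probabilistic structures in dynamics}, Contemp. Math. 469, pages 69--118. Amer. Math. Soc., 2008.

\bibitem{BL}
M.~Boyle and D.~Lind.
\newblock Expansive subdynamics.
\newblock {\em Trans. Amer. Math. Soc.}, 349:55--102, 1997.

\bibitem{CS}
A.~Callard and V.~Salo.
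\newblock Distortion element in the automorphism group of a full shift.
\newblock arXiv:2208.00685.

\bibitem{COT}
J.~Cassaigne, N.~Ollinger, and R.~Torres-Avil\'es.
\newblock A small minimal aperiodic reversible Turing machine.
\newblock {\em J. Comput. System Sci.}, 84:288--301, 2017.

\bibitem{CFKP}
V.~Cyr, J.~Franks, B.~Kra, and S.~Petite.
\newblock Distortion and the automorphism group of a shift.
\newblock {\em J. Mod. Dyn.}, 13:147--161, 2018.

\bibitem{GS}
P.~Guillon and V.~Salo.
\newblock Distortion in one-head machines and cellular automata.
\newblock In {\em AUTOMATA 2017}, pages 120--138. Springer, 2017.

\bibitem{H}
M.~Hochman.
\newblock Non-expansive directions for $\mathbb{Z}^2$ actions.
\newblock {\em Ergodic Theory Dynam. Systems}, 31:91--112, 2011.

\bibitem{J}
E.~Jeandel.
\newblock Computability of the entropy of one-tape Turing machines.
\newblock In {\em STACS 2014}, pages 421--432, 2014.

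\bibitem{KO}
J.~Kari and N.~Ollinger.
\newblock Periodicity and immortality in reversible computing.
\newblock In {\em MFCS 2008}, pages 419--430. Springer, 2008.

\bibitem{KS}
J.~Kopra and V.~Salo.
\newblock Sofically presented dynamical systems.
\newblock arXiv:2105.06767.

\bibitem{Z}
C.~Zinoviadis.
\newblock Hierarchy and expansiveness in two-dimensional subshifts of finite type.
\newblock arXiv:1603.05464.

\end{thebibliography}

\end{document}
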